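# A fixed-point proof of the Jin–Li–Li existence theorem for the fully nonlinear Yamabe problem with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Li and Li solved the fully nonlinear Yamabe problem with minimal boundary on locally conformally flat manifolds with umbilic boundary. We give a short proof of their theorem. The solution operator of a monotone auxiliary equation preserves a convex set of metrics defined by reflection inequalities, and Schauder's fixed point theorem then gives a solution. The proof uses no degree theory, no moving spheres, no blow-up analysis and no result on the classical Yamabe equation.

## 1. Introduction

Let $n\ge3$, $\Gamma_1=\{\lambda\in\mathbb R^n:\sum\lambda_i>0\}$ and $\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}$. Throughout we assume:

* $\Gamma$ is an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$.
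* $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one.
* $f>0$ and $\partial f/\partial\lambda_i>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$.

Let $\lambda(A_g)$ denote the eigenvalues, with respect to $g$, of the Schouten tensor
$$A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}\,g\Big).$$
We call $g$ *admissible* if $\lambda(A_g)\in\Gamma$ everywhere, and then write $\kappa(g)=f(\lambda(A_g))$. The mean curvature $h_g$ of a boundary is normalized to be $1$ for the Euclidean unit ball.

We prove the main existence theorem of [JLL], their Theorem 1.1, under exactly its original hypotheses.

**Theorem 1.** *Let $(M^n,g)$ be a smooth compact locally conformally flat manifold with smooth umbilic boundary. Suppose that $g$ is admissible and $h_g\ge0$. Then there is $u\in C^\infty(M)$ such that $\tilde g=e^{-2u}g$ is admissible and*
$$\kappa(\tilde g)=1\ \text{ on }M,\qquad h_{\tilde g}=0\ \text{ on }\partial M .$$

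It follows by doubling from an equivariant statement on closed manifolds.

**Theorem 2.** *Let $(N^n,g)$ be closed, connected, locally conformally flat and admissible, and let $H$ be a finite group of isometries. Then there is a smooth $H$-invariant admissible metric $\tilde g$ conformal to $g$ with $\kappa(\tilde g)=1$.*

### Previous work

For trivial $H$, Theorem 2 is due to A. Li and Y.Y. Li [LL2]. The case $f=\sigma_k^{1/k}$ was treated earlier in [LL1] and, using a flow and the variational structure of $\sigma_k$, by Guan and Wang [GW]. S. Chen [C2] independently obtained a version of Theorem 1 under an additional structure condition on $f$. Li and Nguyen [LN] extended Theorem 1 to nonnegative constant boundary mean curvatures.

The proofs for general $f$ that I know, those of [LL2, JLL, C2, LN], share the following scheme.

1. Embed the universal cover in the sphere by the Schoen–Yau theorem.
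2. Bound all solutions by the method of moving spheres or planes.
3. Estimate their derivatives.
4. Deform $(f,\Gamma)$ to $(\sigma_1,\Gamma_1)$ and apply a degree theory for fully nonlinear operators, as in [L].
5. Invoke the theorem of Schoen [S] or Han–Li [HL] that the total degree of the solutions of the Yamabe equation is $-1$. This rests on the compactness theory for that equation.

### What is new

The contribution is the proof. We keep step 1, carry out step 3 by one global computation, and dispense with steps 2, 4 and 5.

Given a conformal metric $l$, we solve
$$\kappa(k)=(l/k)^{3/2}$$
for a conformal metric $k$, where $l/k$ is the ratio of the two metrics. This equation obeys the comparison principle, so the continuity method solves it. It is also invariant under conformal maps. Hence, if $l$ dominates its reflection in a sphere, so does $k$. The metrics satisfying all these reflection inequalities form a convex set, on which a gradient bound holds automatically. A Poincaré series shows that the set is nonempty. Schauder's theorem then gives a metric $l$ for which $l/k$ is constant.

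Several ingredients are borrowed. That reflection inequalities give gradient bounds goes back to Schoen [S] and Ye [Y]; see also [GW, LL2]. The test function $\Delta u+|\nabla u|^2$ is due to S. Chen [C1]. Fixed points of an auxiliary solution operator were used for cones $\Gamma\subset\Gamma_k$, $k>n/2$, in [V] and [JLL, §5.2]. The new point is the invariant convex set.

The paper [JLL] also contains local boundary estimates and a separate existence theorem for $k>n/2$. These are neither used nor reproved here.

### Results quoted

We use Liouville's classical theorem that conformal maps in dimension $n\ge3$ are locally Möbius, the existence of the developing map, and standard elliptic estimates and regularity [GT]. We also use the following three results.

* **Schoen–Yau** [SY]; for the statement in all dimensions see [CL, Corollary 4]. A conformal immersion into $S^n$ of a complete connected $n$-manifold of nonnegative scalar curvature, $n\geq3$, is injective. This deep theorem does not involve $f$ and is used in all the proofs listed above.
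* **Evans–Krylov** [GT, Theorem 17.14]. Let $u\in C^4$ solve $\Phi(x,u,Du,D^2u)=0$, where $\Phi$ is $C^2$, concave in $D^2u$ and uniformly elliptic along $u$. Then $u$ has an interior $C^{2,\alpha}$ bound. The bound and $\alpha$ are controlled by $\|u\|_{C^2}$, the ellipticity constants and the $C^2$ bounds of $\Phi$.
* **Schauder** [GT, Corollary 11.2]. A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.

## 2. The auxiliary equation

In Sections 2–4, $(N,g)$ and $H$ are as in Theorem 2.

Let $\mathcal C$ be the set of symmetric matrices $X$ with $\lambda(X)\in\Gamma$, and put $F(X)=f(\lambda(X))$. It is standard [CNS] that $\mathcal C$ is an open convex cone, that $F$ is smooth and concave on it, and that $F^{ij}=\partial F/\partial X_{ij}$ is positive definite. If $X\in\mathcal C$ and $Y\ge X$, then $Y\in\mathcal C$ and $F(Y)\ge F(X)$. Concavity and homogeneity give
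$$0<F(\mathrm{Id})\le F(X)+F^{ij}(\delta_{ij}-X_{ij})=\textstyle\sum_iF^{ii}.\tag{1}$$
We apply $F$ to symmetric tensors using $g$-orthonormal frames.

The metric $g_u=e^{-2u}g$ has Schouten tensor
$$U[u]=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g .$$
Call $u$ admissible if $g_u$ is. In that case $\kappa(g_u)=e^{2u}F(U[u])$. Given $\varphi$, we consider the equation
$$F(U[u])=e^{u-3\varphi},\qquad\text{equivalently}\qquad \kappa(g_u)=(g_\varphi/g_u)^{3/2}.\tag{2}$$

**Lemma 3.** *Let $u,\bar u$ be admissible $C^2$ solutions of (2) on an open set, with data $\varphi,\bar\varphi$. At a local maximum of $u-\bar u$ we have $u-\bar u\le3(\varphi-\bar\varphi)$.*

*Proof.* At such a point $\nabla u=\nabla\bar u$ and $\nabla^2u\le\nabla^2\bar u$. So $U[u]\le U[\bar u]$, and $e^{u-3\varphi}\le e^{\bar u-3\bar\varphi}$. ∎

**Proposition 4.** *For each $\varphi\in C^3(N)$, equation (2) has a unique admissible solution $u=T\varphi\in C^4(N)$. Moreover:*

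(a) *$\|T\varphi-T\bar\varphi\|_{C^0}\le3\|\varphi-\bar\varphi\|_{C^0}$.*

(b) *If $\|\varphi\|_{C^1}\le L$, then $\|T\varphi\|_{C^2}\le C(1+\|\varphi\|_{C^2})^{1/2}$, where $C=C(L,g,f,\Gamma)$.*

(c) *$T$ maps $C^2$-bounded subsets of $C^3(N)$ to precompact subsets of $C^3(N)$.*

*Proof.* Lemma 3 gives uniqueness and (a). Since $\varphi\in C^3$, admissible $C^2$ solutions are $C^4$ [GT, Lemma 17.16]. We prove (b) and (c) as a priori estimates, and then prove existence.

*Proof of (b).* The function $0$ solves (2) with datum $\varphi_0=-\frac13\log F(A_g)$. By (a), $|u|\le C$. So $\psi=e^{u-3\varphi}$ lies between two positive constants. Write $U=U[u]$. Since $\Gamma\subset\Gamma_1$,
$$0<\operatorname{tr}U=\Delta u-\tfrac{n-2}2|\nabla u|^2+\operatorname{tr}A_g .\tag{3}$$
Thus $\Delta u\ge-C$ and $q:=|\nabla u|^2\le C(1+|\nabla^2u|)$.

Let $E$ denote any tensor bounded by $C(1+|\nabla^2u|)$. In the next two formulas, the terms arising from $A_g$ and from commuting derivatives are $O(1+q+|\nabla^2u|)$, so they are of this type:
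$$\Delta U_{ij}=(\Delta u)_{ij}+u_i(\Delta u)_j+u_j(\Delta u)_i-u_k(\Delta u)_k\,\delta_{ij}+2u_{ik}u_{jk}-|\nabla^2u|^2\delta_{ij}+E_{ij},$$
$$2u_k\nabla_kU_{ij}=q_{ij}+u_iq_j+u_jq_i-u_kq_k\,\delta_{ij}-2u_{ik}u_{jk}+E_{ij}.$$
Add them at a maximum point $x_0$ of $Q=\Delta u+q$. There $\nabla Q=0$ and $\nabla^2Q\le0$, so
$$\Delta U+2u_k\nabla_kU\le\big(-|\nabla^2u|^2+C(1+|\nabla^2u|)\big)\,g .$$
On the other hand, differentiating $F(U)=\psi$ and using concavity gives
$$F^{ij}(\Delta U_{ij}+2u_k\nabla_kU_{ij})\ge\Delta\psi+2u_k\psi_k\ge-C(1+|\nabla^2u|+\|\varphi\|_{C^2}).$$
Together with (1), these inequalities yield
$$|\nabla^2u|^2\le C(1+|\nabla^2u|+\|\varphi\|_{C^2})\quad\text{at }x_0.$$
Put $\Theta=(1+\|\varphi\|_{C^2})^{1/2}$. Then $\max Q=Q(x_0)\le C\Theta$, and (3) gives
$$|\nabla u|^2\le C\Theta,\qquad 0<\operatorname{tr}U\le C\Theta\qquad\text{on }N.$$
If $\Gamma$ satisfies an inequality $|\lambda|\le C\sum\lambda_i$, then $|U|\le C\Theta$ and (b) follows.

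Otherwise the equation is semilinear. Indeed, the convex symmetric cone $Z=\overline\Gamma\cap\{\sum\lambda_i=0\}$ is then nonzero. The permutations of any $\lambda\in Z$ sum to zero, so $-\lambda\in Z$, and $Z$ is a linear subspace. Subtracting from a nonzero $\lambda\in Z$ a suitable transposition of it shows that $Z$ contains one, and hence every, vector $e_i-e_j$. So $Z=\{\sum\lambda_i=0\}$ and $\Gamma=\Gamma_1$. A positive concave function on a hyperplane is constant, so $f=c\sum\lambda_i$ with $c>0$. Now $z=e^{-(n-2)u/2}$ satisfies
$$\Delta z=\tfrac{n-2}2\,(\operatorname{tr}A_g-\psi/c)\,z .$$
The right side is bounded, so $z$ and $u$ are bounded in $C^1$. The right side is then bounded in $C^1$, so $z$ and $u$ are bounded in $C^2$. This proves (b) in this case too.

*Proof of (c).* Suppose $\|\varphi\|_{C^2}$ is bounded. Then $U$ is bounded by (b), and $F(U)=\psi$ is bounded away from zero. As $f=0$ on $\partial\Gamma$, the tensor $U$ stays in a compact subset of $\mathcal C$. So (2) is uniformly elliptic and concave, and Evans–Krylov bounds $u$ in $C^{2,\alpha}$. The Schauder estimates for the once-differentiated equation bound $u$ in $C^{3,\alpha}$.

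*Existence.* Consider the data $(1-t)\varphi_0+t\varphi$ for $t\in[0,1]$. The set of $t$ for which an admissible solution exists contains $0$, and it is closed by the estimates just proved. The linearized operator is elliptic with zeroth-order coefficient $-\psi<0$, so it is invertible from $C^{2,\alpha}$ to $C^\alpha$. The set is therefore also open, and it contains $1$. ∎

## 3. Reflection inequalities

Since $\Gamma\subset\Gamma_1$, the metric $g$ has positive scalar curvature. By the Schoen–Yau theorem, the developing map identifies the universal cover of $N$ conformally with a domain $\Omega\subset S^n$. We use the same letters for objects on $N$ and for their lifts to $\Omega$.

Let $G$ be the group of all lifts of elements of $H$. It contains the deck group with finite index, so it acts properly discontinuously on $\Omega$. By Liouville's theorem it consists of Möbius transformations. The $G$-invariant metrics on $\Omega$ are the lifts of the $H$-invariant metrics on $N$. Fix a compact set $D_0\subset\Omega$ that projects onto $N$.

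Two cases are immediate.

* Suppose $\Omega=S^n$. Then $G$ is finite, so it fixes a point of the hyperbolic ball bounded by $S^n$ and is conjugate into $O(n+1)$. Hence $N$ has an $H$-invariant conformal metric of constant positive sectional curvature. A constant multiple of it proves Theorem 2.
* Suppose $\Omega$ omits exactly one point, so that $\Omega=\mathbb R^n$. The nontrivial deck transformations are similarities without fixed points, hence Euclidean isometries. So some metric $g_u$ on $N$ is flat. At a minimum of $u$ we get $0=U[u]\ge A_g$, contradicting $\operatorname{tr}A_g>0$.

After a Möbius transformation we may therefore assume that **$\Omega$ omits two antipodal points.**

Let $g_S$ be the round metric. For a Möbius map $\gamma$, define $|\gamma'|>0$ by $\gamma^*g_S=|\gamma'|^2g_S$. A *ball* means a closed round ball $B\subset S^n$, and $I_B$ denotes the inversion in $\partial B$. If $B\subset\Omega$, then $I_B$ maps $S^n\setminus B$ into $\Omega$, so the following definition makes sense.

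**Definition.** A conformal metric $k$ on $\Omega$ has *property* (R) if
$$I_B^*k\le k\quad\text{on }\Omega\setminus B,\qquad\text{for every ball }B\subset\Omega .$$

For $k=e^{-2v}g_S$ the inequality reads
$$v-v\circ I_B+\log|I_B'|\le0\quad\text{on }\Omega\setminus B.\tag{4}$$
So (R) is a closed convex condition on $v$, and it is unaffected by adding constants.

**Lemma 5.**

(a) *For each $\gamma\in G$, the metric $\gamma^*g_S$ has property (R).*

(b) *If $v\in C^1(\Omega)$ and $e^{-2v}g_S$ has property (R), then $|\nabla v|_{g_S}\le C(D,\Omega)$ on each compact set $D\subset\Omega$.*

*Proof.* Let $B\subset\Omega$ have radius $r$. In stereographic coordinates centered at its center, $B=\{|y|\le\rho\}$ with $\rho=\tan(r/2)$, and
$$I_B(y)=\frac{\rho^2y}{|y|^2},\qquad |I_B'|(y)=\frac{\rho^2(1+|y|^2)}{\rho^4+|y|^2}.\tag{5}$$

(a) Since $B$ omits two antipodal points, $\rho<1$. By (5), $|I_B'|\le1$ outside $B$, so $g_S$ has property (R). Pulling back by $\gamma\in G$ preserves (R), because $\gamma\Omega=\Omega$ and $\gamma\circ I_B=I_{\gamma B}\circ\gamma$.

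(b) The left side of (4) vanishes on $\partial B$. So its derivative along the outer unit normal $e$ is nonpositive. By (5), this says
$$2\,\partial_ev-2\cot r\le0.$$
Fix $r>0$ with $2r<\operatorname{dist}(D,S^n\setminus\Omega)$. Every unit vector at a point of $D$ is the outer normal of a ball of radius $r$ contained in $\Omega$. Hence $|\nabla v|\le\cot r$ on $D$. ∎

**Lemma 6.**

(a) *Some smooth $G$-invariant conformal metric on $\Omega$ has property (R).*

(b) *If $k$ is a continuous $G$-invariant conformal metric on $\Omega$, then $\{x\in\Omega:(k/g_S)(x)\le m\}$ is compact for every $m$.*

*Proof.* Let $D\subset\Omega$ be a ball. By Lemma 5, $\max_D|\gamma'|\le C\min_D|\gamma'|$, with $C$ independent of $\gamma\in G$. By proper discontinuity the sets $\gamma D$ have bounded overlap. Therefore
$$\sum_{\gamma\in G}\max_D|\gamma'|^n\le C\sum_{\gamma\in G}\int_D|\gamma'|^n\,d\mathrm{vol}_{g_S}=C\sum_{\gamma\in G}\mathrm{vol}_{g_S}(\gamma D)<\infty.\tag{6}$$

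(a) For a Möbius map, $1/|\gamma'|$ is the restriction to $S^n$ of an affine function on $\mathbb R^{n+1}$. These functions form a finite-dimensional space, on which all the norms $C^j(D)$ are equivalent. Hence
$$\big\|1/|\gamma'|\big\|_{C^j(D)}\le C_j\max_D(1/|\gamma'|)\le C_j'\min_D(1/|\gamma'|).$$
It follows that $\big\||\gamma'|^n\big\|_{C^j(D)}\le C_j''\max_D|\gamma'|^n$. By (6), the Poincaré series
$$P=\sum_{\gamma\in G}|\gamma'|^n$$
converges in $C^\infty_{\rm loc}(\Omega)$.

The metric $P^{2/n}g_S$ has volume density $\sum_\gamma\gamma^*d\mathrm{vol}_{g_S}$, so it is $G$-invariant. An inequality between conformal metrics is equivalent to the same inequality between their volume densities. Summing the inequalities of Lemma 5(a) in this form shows that $P^{2/n}g_S$ has property (R).

(b) Cover $D_0$ by finitely many balls in $\Omega$. By (6), for each $\varepsilon>0$ only finitely many $\gamma$ have $\max_{D_0}|\gamma'|\ge\varepsilon$. By invariance,
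$$(k/g_S)(\gamma y)=(k/g_S)(y)\,|\gamma'(y)|^{-2}\qquad(y\in D_0).$$
So the sublevel set is a closed subset of a finite union of translates $\gamma D_0$. ∎

The next lemma is the key step.

**Lemma 7.** *Let $\varphi\in C^3(N)$ be $H$-invariant, and suppose that $g_\varphi$ has property (R). Then $u=T\varphi$ is $H$-invariant and $g_u$ has property (R).*

*Proof.* Invariance follows from uniqueness. Fix a ball $B\subset\Omega$, and define $\bar u,\bar\varphi$ on $\Omega\setminus\operatorname{int}B$ by
$$g_{\bar u}=I_B^*g_u,\qquad g_{\bar\varphi}=I_B^*g_\varphi .$$
The second form of (2) is preserved by pullback. So $\bar u$ is an admissible solution of (2) with datum $\bar\varphi$. By hypothesis $\varphi\le\bar\varphi$, and we must show that $u\le\bar u$.

The metric $I_B^*g_u$ is defined and continuous on the compact set $S^n\setminus\operatorname{int}B$, so it is at most $m\,g_S$ for some $m$. By Lemma 6(b), the set
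$$\{u\ge\bar u\}=\{g_u\le I_B^*g_u\}\subset\{g_u\le m\,g_S\}$$
is compact. Also $u=\bar u$ on $\partial B$. If $u-\bar u$ were positive somewhere, it would therefore attain a positive maximum in the open set $\Omega\setminus B$. At that point Lemma 3 gives $u-\bar u\le3(\varphi-\bar\varphi)\le0$, a contradiction. ∎

## 4. Proof of Theorem 2

Fix $p\in N$ and set
$$\mathcal K=\{\varphi\in C^3(N):\ \varphi\text{ is }H\text{-invariant},\ \varphi(p)=0,\ g_\varphi\text{ has property (R)}\}.$$
This set is closed and convex by (4), and nonempty by Lemma 6(a). Lemma 5(b), applied on $D_0$, gives a constant $L$ with $\|\varphi\|_{C^1}\le L$ for all $\varphi\in\mathcal K$.

By Lemma 7, the map $\hat T\varphi=T\varphi-(T\varphi)(p)$ sends $\mathcal K$ into itself. By Proposition 4(b),
$$\|\hat T\varphi\|_{C^2}\le C(1+\|\varphi\|_{C^2})^{1/2}\qquad(\varphi\in\mathcal K).$$
So for large $\Lambda$, the map $\hat T$ preserves the nonempty closed convex set
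$$\mathcal K_\Lambda=\{\varphi\in\mathcal K:\|\varphi\|_{C^2}\le\Lambda\}.$$
The image $\hat T(\mathcal K_\Lambda)$ is precompact in $C^3$ by Proposition 4(c). Together with Proposition 4(a), this shows that $\hat T$ is continuous on $\mathcal K_\Lambda$ in the $C^3$ topology.

Schauder's theorem gives a fixed point $\varphi$. Then $u=T\varphi$ equals $\varphi+c$ for a constant $c$, and (2) becomes $\kappa(g_u)=e^{3c}$. By elliptic regularity $u$ is smooth. The metric $\tilde g=e^{3c}g_u$ is admissible and $H$-invariant, and $\kappa(\tilde g)=1$. ∎

## 5. Proof of Theorem 1

We may assume that $M$ is connected and, by Theorem 2, that $\partial M\neq\emptyset$. As in [JLL, C2], we pass to the double $N=M\cup\tau M$, where $\tau$ exchanges the two copies.

**The conformal structure of the double.** An umbilic hypersurface of $\mathbb R^n$, $n\ge3$, is locally a piece of a sphere or a hyperplane. So near each boundary point, $M$ has a conformal chart onto a relatively open subset of $\{x_n\ge0\}$. Extend these charts to $N$ by reflection in $\{x_n=0\}$.

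The transition maps of $M$ are locally Möbius. At boundary points they preserve the half-space, so they commute with the reflection. Thus $N$ is a smooth closed locally conformally flat manifold, $M$ is a smooth domain in it, and $\tau$ is a conformal involution.

The fixed set $\partial M$ of $\tau$ is totally geodesic for every smooth $\tau$-invariant metric. It therefore suffices to find a smooth $\tau$-invariant *admissible* metric in the conformal class of $N$. Theorem 2 with $H=\{1,\tau\}$ then gives a metric whose restriction to $M$ proves Theorem 1.

**An admissible metric on the double.** Choose a smooth $\tau$-invariant metric $g_0$ in the conformal class by averaging. Derivatives and eigenvalues now refer to $g_0$. For $w>0$, the metric $w^{-2}g_0$ is admissible exactly when
$$W[w]:=wA_{w^{-2}g_0}=\nabla^2w-\frac{|\nabla w|^2}{2w}\,g_0+wA_{g_0}\in\mathcal C .$$

Write $g=a^{-2}g_0$ on $M$. Since $h_{g_0}=0$, we have $\partial_\nu a=h_g\ge0$, where $\nu$ is the inner unit normal. After a $C^2$-small change of $a$, we may assume that $\partial_\nu a>0$ and still $W[a]\in\mathcal C$ on $M$. Extend $a$ to a smooth positive function on $N$, and put $b=a\circ\tau$.

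On $\partial M$ we have $a=b$ and $\partial_\nu(a-b)>0$. So $\partial M$ has a thin closed $\tau$-invariant tubular neighborhood $V$ such that $W[a],W[b]\in\mathcal C$ on $V$ and $a>b$ on $\partial V\cap M$. Choose $\varepsilon\in(0,1)$ with $|a-b|>\varepsilon(a+b)$ on $\partial V$.

We join $a$ and $b$ by a regularized maximum. Let $\chi$ be smooth, even and convex, with $\chi(t)=|t|$ for $|t|\ge\varepsilon$. Put
$$\mu(x,y)=\frac{x+y}2\Big(1+\chi\Big(\frac{x-y}{x+y}\Big)\Big),\qquad x,y>0 .$$
This function is positive, symmetric, convex and homogeneous of degree one. It equals $\max(x,y)$ when $|x-y|\ge\varepsilon(x+y)$. Since $\mu_x$ is nondecreasing in $x$ and vanishes for small $x$, we have $\mu_x\ge0$. Likewise $\mu_y\ge0$.

Define $w=\mu(a,b)$ on $V$, $w=a$ on $M\setminus V$, and $w=b$ on $\tau M\setminus V$. Then $w$ is smooth and $\tau$-invariant, and $W[w]\in\mathcal C$ outside $V$. On $V$, put $s=\mu_x(a,b)$ and $t=\mu_y(a,b)$. Homogeneity and convexity give
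$$w=sa+tb,\qquad\nabla w=s\nabla a+t\nabla b,\qquad\nabla^2w\ge s\nabla^2a+t\nabla^2b .$$
By the Cauchy–Schwarz inequality,
$$\frac{|\nabla w|^2}{w}\le s\,\frac{|\nabla a|^2}{a}+t\,\frac{|\nabla b|^2}{b}.$$
Hence $W[w]\ge sW[a]+tW[b]$. The right side lies in $\mathcal C$, because $s,t\ge0$ are not both zero. So $w^{-2}g_0$ is admissible on all of $N$, and Theorem 1 follows. ∎
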